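\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{tcolorbox}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\MST}{\mathrm{MST}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\E}{\mathbf{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}{Remark}

\title{Massively Parallel Metric Minimum Spanning Tree\\ via Blocks of a Tour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the minimum spanning tree (MST) problem for general metrics in the massively parallel computation (MPC) model with $O(n^\delta)$ space per machine. Azarmehr, Behnezhad, Jayaram, \L{}\k{a}cki, Mirrokni, and Zhong \cite[SODA'25]{ABJ} proved that $O(\log\frac1\eps+\log\log n)$ rounds and $\widetilde O(n^2)$ total space suffice for a $(1+\eps)$-approximation.

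We give a short proof of their theorem. The algorithm cuts a crude traveling salesman tour into blocks and buys the tour edges inside a small random fraction of the blocks. Every other vertex runs Prim's algorithm until it reaches a bought block. A constant number of such phases completes the tree. The bought edges are the only source of error, and the Prim runs are computed exactly by a doubling argument that counts blocks instead of hops. The proof needs no distance scales, low-diameter decompositions, or charging scheme.
\end{abstract}

\section{Introduction}

The minimum spanning tree (MST) problem is a basic test for any model of parallel computation. We consider it in the \emph{Massively Parallel Computation (MPC)} model \cite{KSV,GSZ}.

\paragraph{The MPC Model:} An $n$-vertex input is spread over machines that hold $O(n^\delta)$ words each, for an arbitrary constant $\delta\in(0,1)$. In one round, every machine computes on its own data and then sends and receives $O(n^\delta)$ words. One seeks few rounds, with total space close to the size of the input.

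For arbitrary edge weights, an exact MST can be found in $O(\log n)$ rounds. This is optimal if, as conjectured, telling one cycle from two takes $\Omega(\log n)$ rounds.

\paragraph{Earlier Work on Metric Inputs:} Sublogarithmic approximation algorithms were first found for Euclidean spaces of low \cite{ANOY} and high \cite{JMNZ} dimension. Azarmehr et al.\ \cite{ABJ} then obtained a $(1+\eps)$-approximation for every metric in $O(\log\frac1\eps+\log\log n)$ rounds, along with a conditional lower bound of $\Omega(\log\frac1\eps)$. Recently, Oh and Shin \cite{OS} removed the $\log\log n$ term.

Both algorithms for general metrics cut apart pieces that are too large to explore and join pieces that were left unfinished. Their analyses must compare each of these changes with the optimal tree. This suggests a question:

\begin{center}
\emph{Can we pay for all of the error up front, and compute the rest of the tree exactly?}
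\end{center}

\subsection{Our Contribution}

We show that this can be done in each of a constant number of phases. The result is a new proof of the main theorem of \cite{ABJ}.

\begin{tcolorbox}[colback=black!10,boxrule=0pt,arc=0pt]
\begin{theorem}[{\cite[Theorem 1]{ABJ}}]\label{thm:main}
Fix $\delta\in(0,1)$. There is a randomized MPC algorithm that takes $\eps\in(0,1]$ and the distances of an $n$-point metric, and returns a spanning tree in $O(\log\frac1\eps+\log\log n)$ rounds. It uses $O(n^\delta)$ space per machine and $O(n^2\log n)$ total space. The tree is a $(1+\eps)$-approximate MST, both in expectation and with high probability.
\end{theorem}
\end{tcolorbox}

Here $\eps$ may depend on $n$ in any way, and the case $\eps>1$ follows from $\eps=1$. Besides textbook facts on trees, the proof uses only sorting and the related MPC primitives. When $\eps$ is polynomially small the theorem allows $O(\log n)$ rounds, and there we run the classical exact algorithm.

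\begin{remark}
The contribution is the simpler proof. We do not recover the sharper round bound of \cite{OS}, and we do not revisit the lower bound of \cite{ABJ}.
\end{remark}

\section{Technical Overview}

\subsubsection*{Cutting and Merging: An Overview of \cite{ABJ} and \cite{OS}}

Building on \cite{JMNZ}, the algorithm of \cite{ABJ} treats all distance scales in parallel. It intersects low-diameter decompositions into a hierarchy, coarsens each level by an unfinished leader compression, and connects consecutive levels by an unfinished run of Bor\r{u}vka's algorithm. The analysis passes from the MST to the output through two intermediate trees, each optimal for a different hierarchy. It needs an edge-exchange argument and bounds on the number of clusters at every scale.

The algorithm of \cite{OS} has $O(1/\delta)$ phases, each of which shrinks the vertex set by a polynomial factor. Every vertex runs Prim's algorithm on its nearest neighbors, up to a threshold that depends on the vertex. The resulting forest is oriented and randomly cut so that its trees can be identified. The trees are then merged, first along MST edges and then by sampling. The analysis charges the thresholds to the optimum. Later phases need extra care, with each contracted vertex carrying the weight of its tree.

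\subsubsection*{Blocks of a Tour: Our Algorithm}

We keep the phases and the Prim runs of \cite{OS}, but stop the runs in a different way. Take an $O(\log n)$-approximate tour, which is easy to find, and cut it into \emph{blocks} of $k=n^{\Theta(\delta)}$ consecutive vertices. Mark each block with probability $p=\Theta(\eps/\log n)$, and buy the tour edges inside the marked blocks. In expectation this costs an $O(\eps)$ fraction of the optimum. Then run Prim's algorithm from every vertex until it reaches a marked block. These runs use only MST edges. They leave one component per marked block, and every vertex knows which component it has joined. We contract the components and repeat, with the same tour.

It remains to compute the runs. A run almost surely stops within the first $h=\widetilde O(\log n/p)$ blocks that it visits, so it fits on one machine. However, it may take about $hk$ steps, and doubling the number of hops would need $\log(hk)=\Omega(\log n)$ rounds. We show that one can double the number of \emph{distinct blocks} instead. Suppose that a path meets $2j$ blocks, perhaps returning to each many times. Every excursion from the first $j$ of these blocks meets at most $j$ other blocks. So if each vertex can already see $j$ blocks ahead, we find the whole path by asking \emph{all} vertices of those first $j$ blocks. Thus $O(\log h)$ rounds suffice. This argument holds for arbitrary weights, so it does not matter that contraction destroys the triangle inequality.

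Several ingredients come from earlier work. Prim runs followed by contraction to sampled leaders were used by Behnezhad et al.\ \cite{BDE} in the stronger adaptive MPC model. Doubling with truncated neighborhoods was used for connectivity by Andoni et al.\ \cite{ASSWZ}. Paying for a small fraction of a crude solution is also a theme of \cite{JMNZ,ABJ}. Our tour comes from a variant of the greedy nearest-neighbor tree \cite{IW,KPK}, analyzed by a symmetry argument familiar from stochastic Steiner tree problems \cite{GGLS}. To our knowledge, the new steps are to sample whole blocks of a tour and to truncate and double Prim runs by blocks.

\section{Preliminaries}\label{sec:prelim}

\textbf{The Input:} We are given a complete graph $G$ on a set $V$ of $n\ge3$ vertices. Its weights $w$ form a metric, and each weight occupies one word. Ties are broken by a fixed order on the edges, so lightest edges and minimum spanning trees are unique. We write $\OPT=w(\MST(G))$. Constants in $O(\cdot)$ may depend on $\delta$.

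\medskip\noindent
\textbf{MPC Primitives:} On $\mathrm{poly}(n)$ records of $O(\log n)$ words each, the following operations take $O(1)$ rounds and total space linear in their input and output \cite{GSZ}: \emph{sorting} and ranking; \emph{aggregation}, which finds the minimum or sum of the values with each key; and \emph{lookup}, in which every machine reads $O(n^\delta)$ words of its choice from a distributed table. The classical exact algorithm mentioned above finds $\MST(G)$ deterministically in $O(\log n)$ rounds and $O(n^2)$ total space. It is the parallel Bor\r{u}vka algorithm of \cite{AS}, simulated as in \cite{GSZ}.

\subsection*{Graph Notation}

For a forest $T$ on $V$, the \emph{nodes} of the complete graph $G/T$ are the components of $T$. The edge between two nodes is the lightest edge of $G$ that joins them.

\emph{Prim's algorithm} on a graph $J$ from a node $y$ first visits $y$. It then repeatedly takes the lightest edge of $J$ leaving the visited set and visits its other end, until no such edge is left. The \emph{cut property} says that, in a connected multigraph, the lightest edge leaving a nonempty proper set of nodes belongs to the MST.

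A \emph{tour} $\pi$ of $U\subseteq V$ is an ordering of $U$. Its length $w(\pi)$ is the sum of the distances between cyclically consecutive vertices. By the triangle inequality, deleting vertices does not lengthen a tour, and a preorder of a tree $T$ has length at most $2w(T)$. In particular, every $U\subseteq V$ has a tour of length at most $2\,\OPT$, and every distance is at most $\OPT$.

\section{A Block-Sampling Algorithm for Metric MST}

\subsection{The Algorithm}

The block size $k$, the bound $q$ on the number of phases, the sampling rate $p$, and the number $h$ of blocks explored from each node are
\[
k=\lceil n^{\delta/8}\rceil,\qquad
q=\lceil 8/\delta\rceil,\qquad
p=\frac{\eps}{36\,q\ln n},\qquad
h=\left\lceil\frac1p\ln\frac kp\right\rceil .
\]
Note that $h\ge\ln n$ and $\log h=O(\log\frac1\eps+\log\log n)$.

\paragraph{The Tour:} Sort the vertices as $v_1,\dots,v_n$ by independent uniform keys from $\{1,\dots,n^3\}$. For $i\ge2$, let the parent of $v_i$ be its nearest vertex among $v_1,\dots,v_{\lfloor i/2\rfloor}$. This defines a tree of depth at most $\log_2 n$. Let $\pi$ be a preorder of this tree.

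\begin{definition}
Let $H$ be a graph whose nodes are partitioned into blocks, and let $J$ be a subgraph containing a node $y$. Run Prim's algorithm on $J$ from $y$, and say that it visits a block when it visits a node of that block. Then $N(y,J)$ is the union of the first $h$ distinct blocks visited, or of all visited blocks if there are fewer.
\end{definition}

Thus $N(y,J)$ is a set of nodes. It consists of whole blocks, the first being the block of $y$.

\medskip
\begin{algorithm}[H]
\caption{Metric MST by Block Sampling}\label{alg:main}
\DontPrintSemicolon
Compute the tour $\pi$, and let $T=\varnothing$.\;
\While{$H=G/T$ has more than $hk$ nodes}{
Pick a representative vertex in each node, and list the nodes in the order of their representatives in $\pi$. Cut the list into \emph{blocks} of $k$ nodes, the last possibly shorter. The \emph{links} of a block are the edges of $G$ between its consecutive representatives.\label{ln:blocks}\;
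Compute $N(x,H)$ for every node $x$.\label{ln:explore}\;
Sample each block independently with probability $p$. \emph{Mark} a block if it is sampled, or if it has a node $x$ such that $N(x,H)$ contains no sampled block. The nodes of marked blocks are the \emph{roots}.\label{ln:mark}\;
From every non-root, run Prim's algorithm on $H$ until it visits a root. Let $F$ be the set of all edges taken by these runs.\label{ln:prim}\;
Add $F$ and the links of all marked blocks to $T$.\;
}
\Return{$T\cup\MST(G/T)$.}
\end{algorithm}
\medskip

An iteration of the loop is a \emph{phase}. Lemma~\ref{lem:approx} below bounds the weight of the output, and Lemma~\ref{lem:impl} bounds the rounds and the space. Together they give Theorem~\ref{thm:main}.

\subsection{Approximation Ratio}

\begin{lemma}\label{lem:approx}
Algorithm~\ref{alg:main} has at most $q$ phases. It always returns a spanning tree, whose expected weight is at most $(1+\eps/2)\,\OPT$.
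\end{lemma}

We need one claim about the tour and one about the Prim runs.

\begin{claim}\label{clm:tour}
$\E[w(\pi)]\le 9\ln n\cdot\OPT$.
\end{claim}
\begin{proof}
Suppose first that the keys are distinct, so that $v_1,\dots,v_n$ is a uniformly random order. Fix $i\ge2$ and condition on the set $U=\{v_1,\dots,v_{\lfloor i/2\rfloor},v_i\}$. Then $v_i$ is uniform in $U$, and its parent is its nearest neighbor in $U$. The nearest-neighbor distances in $U$ sum to at most the length of any tour of $U$, hence to at most $2\,\OPT$. So the parent edge of $v_i$ has expected weight at most $2\,\OPT/|U|\le4\,\OPT/i$. Summing over $i\ge 2$ and doubling bounds the expected length of the preorder by $8\ln n\cdot\OPT$.

Two keys coincide with probability at most $1/n$, and $w(\pi)\le n\cdot\OPT$ always holds. This case therefore adds at most $\OPT\le\ln n\cdot\OPT$ to the expectation.
\end{proof}

\begin{claim}\label{clm:forest}
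In every phase $F\subseteq\MST(H)$, and each component of $(V(H),F)$ has exactly one root.
\end{claim}
\begin{proof}
Line~\ref{ln:mark} marks at least one block, so every run reaches a root and every component has a root. Each edge of $F$ is the lightest edge leaving some set of non-roots. By the cut property, it lies in $\MST(H)$, and also in the MST of the multigraph obtained from $H$ by merging all roots into one node. Hence $F$ has no cycle in that multigraph, so no path of $F$ joins two roots.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
The links of a marked block join its roots in a path. By Claim~\ref{clm:forest}, a phase therefore leaves $T$ a forest, with one component per marked block. So $j$ phases leave at most $\lceil n/k^j\rceil$ nodes. Since $k^q\ge n$, there are at most $q$ phases, and the output is a spanning tree.

Let $\Phi=w(T)+w(\MST(G/T))$. It equals $\OPT$ at the start and the weight of the output at the end. After a phase, the edges of $\MST(H)\setminus F$ connect all the new components. Since $F\subseteq\MST(H)$, the second term of $\Phi$ drops by at least $w(F)$. Thus $\Phi$ grows by at most the weight of the added links.

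Condition on $\pi$ and on everything before line~\ref{ln:mark} of a given phase. The links of all blocks together weigh at most $w(\pi)$, because they lie on the restriction of $\pi$ to the representatives. There are more than $h$ blocks, so each $N(x,H)$ consists of exactly $h$ blocks. A given block is therefore marked with probability at most $p+k(1-p)^h\le p+ke^{-ph}\le2p$. Hence the phase increases $\Phi$ by at most $2p\,w(\pi)$ in expectation. By Claim~\ref{clm:tour}, the expected increase over all phases is at most
\[
q\cdot 2p\cdot 9\ln n\cdot\OPT=\frac\eps2\,\OPT.\qedhere
\]
\end{proof}

\subsection{Runtime Analysis and Implementation Details}

\begin{lemma}\label{lem:impl}
If $h\le k$, then Algorithm~\ref{alg:main} runs in $O(\log h)$ rounds, using $O(n^\delta)$ space per machine and $O(n^2)$ total space.
\end{lemma}

The main task is line~\ref{ln:explore}. Let $S_y$ be the star formed by all edges of $H$ at $y$, and let $H[U]$ be the subgraph induced by $U$. For all nodes $y$ in parallel, we compute
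\begin{equation}\label{eq:double}
N_0(y)=N(y,S_y),\qquad
U_i(y)=\bigcup_{u\in N_i(y)}N_i(u),\qquad
N_{i+1}(y)=N\big(y,H[U_i(y)]\big).
\end{equation}
All of these sets contain $y$. We will show that $N_r(x)=N(x,H)$ for $r=\lceil\log_2h\rceil$.

For the next two claims, fix a node $x$. Run Prim's algorithm on $H$ from $x$, and stop as soon as it has visited $h$ blocks. Let $A$ be the tree it has built, rooted at $x$. A \emph{downward path} is a path in $A$ from a node to one of its descendants, possibly itself.

\begin{claim}\label{clm:follow}
If a subgraph $J$ of $H$ contains a downward path from $y$ to $z$, then $z\in N(y,J)$.
\end{claim}
\begin{proof}
Let $A_z$ be the set of nodes added to $A$ up to and including $z$. It meets at most $h$ blocks. So it suffices to show that Prim's algorithm on $J$ from $y$ reaches $z$ without leaving $A_z$.

We use induction on the length of the path, the case $z=y$ being trivial. Let $z'$ be the parent of $z$ in $A$. By induction, the run on $J$ reaches $z'$ without leaving $A_{z'}\subseteq A_z\setminus\{z\}$. From then on, the edge $z'z$ is available to it. By the construction of $A$, this is the lightest edge of $H$ leaving $A_z\setminus\{z\}$. Hence the run can neither halt inside $A_z\setminus\{z\}$ nor first leave it by a different edge.
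\end{proof}

The \emph{span} of a downward path is the number of distinct blocks met by its nodes other than the first node.

\begin{claim}\label{clm:double}
If a downward path from $y$ to $z$ has span at most $2^i$, then $z\in N_i(y)$.
\end{claim}
\begin{proof}
The case $z=y$ is trivial, so let $z\ne y$ and use induction on $i$. For $i=0$, the node $z$ is in the same block as the second node of the path. The star $S_y$ contains the first edge of the path, so this block lies in $N_0(y)$ by Claim~\ref{clm:follow}.

Now let $Q$ be a downward path from $y$ to $z$ of span at most $2^{i+1}$. Let $K$ be the union of the first $2^i$ distinct blocks that $Q$ meets after $y$, or of all of them if there are fewer. Each of these blocks contains the end of a prefix of $Q$ of span at most $2^i$. Since $N_i(y)$ consists of whole blocks, induction gives $K\subseteq N_i(y)$.

Take any node $v\ne y$ of $Q$, and let $u$ be the last node of $K$ on the part of $Q$ from $y$ to $v$. It exists because the second node of $Q$ is in $K$. The subpath from $u$ to $v$ avoids $K$ after its first node, so its span is at most $2^i$. By induction, $v\in N_i(u)\subseteq U_i(y)$. Thus $H[U_i(y)]$ contains all of $Q$, and Claim~\ref{clm:follow} gives $z\in N_{i+1}(y)$.
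\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:impl}]
Every downward path from $x$ has span at most $h\le2^r$. By Claim~\ref{clm:double}, $N_r(x)$ contains every node of $A$, and hence all $h$ blocks of $N(x,H)$. It has at most $h$ blocks, so $N_r(x)=N(x,H)$. It remains to express each step through the primitives of Section~\ref{sec:prelim}.

\emph{The tour.} Sorting, lookup, and aggregation give the parents. In $O(\log\log n)=O(\log h)$ steps of pointer doubling, each vertex learns its path from $v_1$, which has $O(\log n)$ vertices. Sorting these paths lexicographically gives the preorder $\pi$.

\emph{Line~\ref{ln:blocks}.} Every vertex stores the representative of its component. We label each edge of $G$ with the representatives of its ends and aggregate to obtain $H$. Ranking the representatives along $\pi$ gives the blocks and their links.

\emph{Line~\ref{ln:explore}.} The set $N_0(y)$ consists of the block of $y$ and the $h-1$ other blocks with the lightest edges to $y$. It is found by aggregating over pairs of a node and a block, and then sorting. Now give each node $y$ its own machine. In an iteration of \eqref{eq:double}, this machine looks up $N_i(u)$ for all $u\in N_i(y)$, looks up the edges of $H[U_i(y)]$, and runs Prim's algorithm locally. Since $|U_i(y)|\le(hk)^2$, it needs $O((hk)^4)=O(k^8)=O(n^\delta)$ words. All these machines together need $O(n^{1+\delta})$ words, and the $r$ iterations take $O(\log h)$ rounds.

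\emph{Lines~\ref{ln:mark} and~\ref{ln:prim}.} The marks are computed by lookup and aggregation. Each $N(x,H)$ then contains a marked block, namely a sampled one or the block of $x$. So the run from $x$ reaches a root before it leaves $N(x,H)$, and the machine of $x$ can perform this run locally on $H[N(x,H)]$. Sorting removes duplicates from $F$. Every node now knows the marked block in its new component, and its vertices adopt the first representative of that block.

There are at most $q=O(1)$ phases. The final graph $G/T$ has at most $hk$ nodes, so one machine finds its MST. No step uses more than $O(n^2)$ total space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that $\log h=O(\log\frac1\eps+\log\log n)$. If $h>k$, then $\log n=O(\log h)$, and the exact $O(\log n)$-round algorithm meets all the bounds.

Otherwise, Lemmas~\ref{lem:approx} and~\ref{lem:impl} give a spanning tree in $O(\log h)$ rounds. Its excess weight over $\OPT$ is nonnegative and has mean at most $\frac\eps2\,\OPT$. By Markov's inequality, the tree is a $(1+\eps)$-approximation with probability at least $\frac12$. For any constant $c>0$, run $\lceil c\log_2n\rceil$ independent copies in parallel and return the lightest tree. This does not increase the expected weight, lowers the failure probability to at most $n^{-c}$, and uses $O(n^2\log n)$ total space.
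\end{proof}

\end{document}
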